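\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\lo}{\mathcal V}
\newcommand{\hlo}{\hat{\mathcal V}}
\newcommand{\hi}{\mathcal H}
\newcommand{\cons}{\mathcal Q}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\DeclareMathOperator*{\balim}{\widetilde{\rm lim}}

\begin{document}

\begin{center}
{\Large\bf Hydrodynamic projections from Parseval's identity\\[0.2cm] in one-dimensional isolated systems}

\vspace{0.5cm}
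Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\noindent At long times and large wavelengths, correlations in an isolated many-body system are carried by its extensive conserved charges. Doyon proved this hydrodynamic projection principle in a general Hilbert space framework, which covers the thermal states of all finite-range quantum spin chains. His proof and its later extensions rest on an ergodic theorem along almost every ray in space-time. We give a short proof which needs no such theorem. By Parseval's identity, a correlation function is square summable in space uniformly in time. Together with a light cone, this makes Euler-scale correlations insensitive to finite time shifts, and the projection formula follows. We obtain the general theorem under weaker hypotheses, and verify these in spin chains directly from Araki's clustering and the Lieb-Robinson bound. For spin chains we also give short proofs of the two companion results: almost-everywhere ergodicity, in a stronger form, and the linearised Euler equation.

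\tableofcontents

\section{Introduction}

A local disturbance of a system in equilibrium excites a great many degrees of freedom. Hydrodynamics predicts that a distant observer, at a late time, detects only those protected by conservation laws \cite{Spohn}. This reduction is known as hydrodynamic projection, or the Boltzmann-Gibbs principle. It turns the microscopic continuity equations into closed equations for ballistic waves.

Doyon \cite{D} established the principle for reversible dynamics in one dimension, with no assumption on the number or nature of the conserved charges. Ampelogiannis and Doyon extended it to higher dimensions and to arbitrary frequencies and wavenumbers \cite{AD1,AD2}; the thesis \cite{A} gives a recent account. In these works projection is deduced from {\em almost-everywhere ergodicity}, the vanishing of time-averaged connected correlations along almost every ray $x=vt$. We know of no proof that avoids this step. Our purpose is to show that an elementary inequality can take its place.

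\subsection{The projection formula and its mechanism}

Let $C(x,t)$ be the connected correlation function of two local observables, and let $S(k,t)=\sum_x \re^{\ri kx}C(x,t)$. The Euler scale is the regime $t\to\infty$ with $kt=\kappa$ fixed. As shown in \cite{D}, the projection formula comes down to one fact: delaying an observable by a fixed time $s$ has no effect at this scale. The delay amounts to replacing the wavenumber $\kappa/t$ by $\kappa/(t-s)$, a change of order $t^{-2}$. It therefore suffices to prove
\begin{equation}\label{moment}
	\lim_{t\to\infty}\frac1{t^2}\sum_{x\in\Z}|x|\,|C(x,t)|=0 .
\end{equation}
A light cone confines the sum to $O(t)$ sites, so boundedness of $C$ shows that the sum is $O(t^2)$. This narrowly fails. In \cite{D} the missing smallness comes from cancellations under time averaging along rays. That argument applies von Neumann's theorem to each ray, proves by rational approximation that the invariant subspaces of different rays are orthogonal, and then invokes separability.

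No cancellation is needed. By stationarity, $S(k,t)$ is bounded in terms of static correlations. Hence $\sum_x|C(x,t)|^2$ is bounded uniformly in time, by Parseval's identity. The Cauchy-Schwarz inequality then improves $O(t^2)$ to $O(t^{3/2})$, which gives \eqref{moment}.

On this basis we prove the main projection theorem of \cite{D} in its general form \cite[Thm 6.7]{D} and for spin chains \cite[Thm 3.2]{D}. We construct all the objects that these statements involve, and use no result of \cite{D}. Besides almost-everywhere ergodicity, we dispense with the Hilbert spaces at nonzero wavenumber and with the estimates at complex times developed there.

The framework, the statements and the reduction to time shifts are due to \cite{D}. The Hilbert space of extensive observables is older, see \cite{Spohn,D17}. Splitting a Hilbert space into invariant vectors and differences is Riesz's method for the mean ergodic theorem \cite{Riesz}. Our Parseval bound is a form of the standard Bessel bound for the translates of a vector with bounded spectral density, see e.g.~\cite{Chr}. What we add is the observation that this bound is enough for hydrodynamic projection.

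Section \ref{sectreview} recalls two classical theorems on spin chains, and Section \ref{sectresults} states the results in that setting. Section \ref{sectframe} sets up the general framework, and Section \ref{sectproj} proves the projection formula. Subsection \ref{ssectchainproj} specialises it to spin chains, which completes the proof of the main theorem. The remainder of Section \ref{sectchains} treats ergodicity and the Euler equation. Section \ref{sectdisc} contains some comments.

\section{Review of quantum spin chains}\label{sectreview}

\subsection{Algebraic formulation}

We refer to \cite[Chap 6]{BR} for the following facts. Each site of $\Z$ carries a copy of a finite-dimensional Hilbert space. Let $\fV_n$, $n\geq0$, be the matrix algebra of the sites in $[-n,n]$. The local operators form the algebra $\fV=\bigcup_n\fV_n$, whose completion in the operator norm $\|\cdot\|_\fU$ is the $C^*$ algebra $\fU$. Space translations are denoted $\iota_x$.

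A translation-invariant Hamiltonian of finite range generates a strongly continuous group of automorphisms $\tau_t$, which commute with the $\iota_x$. Its generator $\delta$ is defined on $\fV$ and maps $\fV$ into itself. We write $a(x,t)=\iota_x\tau_ta$.

We fix the Kubo-Martin-Schwinger state $\omega$ at an inverse temperature $0\leq\beta<\infty$. It is invariant under $\iota_x$ and $\tau_t$. The connected correlation
\begin{equation}\label{inner}
	\bra a,b\ket=\omega(a^\dag b)-\omega(a^\dag)\omega(b)
\end{equation}
is a positive semi-definite form, with $|\bra a,b\ket|\leq\|a\|_\fU\|b\|_\fU$. All our forms are antilinear in the first argument.

\subsection{Lieb-Robinson bound and clustering}

We measure the locality of $a\in\fU$ by
\begin{equation}
	d_n(a)=\min_{a'\in\fV_n}\|a-a'\|_\fU .
\end{equation}
We use the same two inputs as \cite{D}. The first is the Lieb-Robinson bound \cite{LR}, expressed as a local approximation \cite{BHV,NSY}.

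\begin{theorem}\label{theolr}
There are $\mu,v_{\rm LR}>0$ with the following property. For every $a\in\fV$ there is $K>0$ such that $d_n(\tau_ta)\leq K\re^{-\mu(n-v_{\rm LR}|t|)}$ for all $n\geq0$ and $t\in\R$.
\end{theorem}

The second is Araki's clustering theorem \cite{Araki}, in its uniform version \cite[Thm III.2]{GN}.

\begin{theorem}\label{theoaraki}
There are $c,\nu>0$ such that $|\bra a,b\ket|\leq c\,\|a\|_\fU\|b\|_\fU\,\re^{-\nu\ell}$ whenever $a,b\in\fV$ are supported in intervals at distance $\ell\geq 0$.
\end{theorem}

\section{Main results in quantum spin chains}\label{sectresults}

\subsection{Spaces of observables and the Euler scale}\label{ssectspaces}

Let $\lo$ be the quotient of $\fV$ by the null space of \eqref{inner}, and $\hi$ its Hilbert space completion, with norm $\|\cdot\|$. Every element of $\fU$ defines a vector in $\hi$. The maps $\iota_x$ and $\tau_t$ act on $\hi$ as unitary groups, and $\tau_t$ is strongly continuous. We set
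\begin{equation}\label{defs}
	C_{a,b}(x,t)=\bra\iota_x\tau_ta,b\ket,\qquad
	\bra a,b\ket_k=\sum_{x\in\Z}\re^{\ri kx}\bra\iota_xa,b\ket,\qquad
	S_{a,b}(k,t)=\bra\tau_ta,b\ket_k .
\end{equation}
The space of {\em extensive observables} $\hi_0$ is the completion of $\lo$ with respect to $\bra\cdot,\cdot\ket_0$, after dividing by null vectors. We use one letter for an observable and for its image in $\hi_0$. We shall see that $\tau_t$ induces a unitary group on $\hi_0$. The closed subspace of {\em conserved charges}, and the orthogonal projection onto it, are
\begin{equation}\label{defQ}
	\cons_0=\{q\in\hi_0:\tau_tq=q\ \ \forall\,t\in\R\},\qquad \PP:\hi_0\to\cons_0 .
\end{equation}

Following \cite{D}, we define the Euler-scale correlation function by
\begin{equation}\label{defS}
	S_{a,b}(\kappa)=\balim_{t\to\infty}S_{a,b}(\kappa/t,t)\qquad(\kappa\in\R).
\end{equation}
Here $\balim$ is a {\em Banach limit}. By this we mean any linear functional on the bounded measurable functions defined for large $t$ such that
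\begin{equation}\label{banach}
	\balim_{t\to\infty}1=1,\qquad
	\big|\balim_{t\to\infty}f(t)\big|\leq\limsup_{t\to\infty}|f(t)|,\qquad
	\balim_{t\to\infty}f(ut+s)=\balim_{t\to\infty}f(t)
\end{equation}
for all $u>0$ and $s\in\R$. Such a functional extends the ordinary limit. The limits used in \cite{D} have these properties, and Appendix \ref{appbanach} gives an example.

\subsection{Hydrodynamic projections}

The main result is the following, which is \cite[Thm 3.2]{D}. Its general version is Theorem \ref{main}.

\begin{theorem}[Hydrodynamic projection]\label{theochain}\leavevmode
\begin{itemize}
\item[I.] For all $a,b\in\hi_0$ the Drude weight exists, and
\begin{equation}\label{drude}
	\mathsf D_{a,b}:=\lim_{T\to\infty}\frac1T\int_0^T\dd t\,\bra\tau_ta,b\ket_0=\bra\PP a,\PP b\ket_0=\mathsf D_{\PP a,\PP b}.
\end{equation}
\item[II.] Let $\kappa\in\R$. The form $S_{a,b}(\kappa)$ on local observables is bounded by $\|a\|_0\|b\|_0$. Its unique continuous extension to $\hi_0$ satisfies
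\begin{equation}\label{hpf}
	S_{a,b}(\kappa)=S_{\PP a,\PP b}(\kappa)\qquad(a,b\in\hi_0).
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Ergodicity and linearised Euler equations}

Neither of the next two results is used in the proof of Theorem \ref{theochain}. The first strengthens \cite[Thm 3.1]{D}, in that a modulus now stands inside the time average.

\begin{theorem}[Almost-everywhere ergodicity]\label{theoergo}
Let $a,b\in\fU$. For Lebesgue almost every $v\in\R$,
\begin{equation}
	\lim_{T\to\infty}\frac1T\int_0^T\dd t\,\big|\omega\big(a(\lfloor vt\rfloor,t)\,b\big)-\omega(a)\omega(b)\big|^2=0 .
\end{equation}
\end{theorem}

The second is \cite[Thm 3.3]{D}. As in that work, the space of local observables is enlarged so as to contain the currents, and $\hi_0$, $\cons_0$ and $\PP$ are then built on the enlarged space. A {\em conserved density} is a local observable whose image lies in $\cons_0$.

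\begin{theorem}[Linearised Euler equation]\label{theoeuler}
There is a space $\lo\subset\lo^\#\subset\hi$, invariant under $\iota_x$ and $\tau_t$, with the following properties.
\begin{itemize}
\item[I.] For $a,b\in\lo^\#$, the correlation $\bra\iota_xa,b\ket$ decays exponentially in $|x|$. Every conserved density $q\in\lo^\#$ has a current $j\in\lo^\#$:
\begin{equation}\label{cont}
	\partial_t\,q(x,t)+j(x,t)-j(x-1,t)=0 .
\end{equation}
\item[II.] Let $q,q'\in\lo^\#$ be conserved densities, and $j$ the current of $q$. Then $S_{q,q'}(\kappa)$ is differentiable on $\R$, and
\begin{equation}\label{euler}
	\frac{\dd S_{q,q'}(\kappa)}{\dd\kappa}=\ri S_{j,q'}(\kappa)=\ri S_{\PP j,q'}(\kappa).
\end{equation}
\end{itemize}
\end{theorem}

To recover the matrix form, expand $\PP j=\sum_{i,l}q_i\,\mathsf C^{il}\bra q_l,j\ket_0$ in a basis $\{q_i\}$ of $\cons_0$ with inverse Gram matrix $\mathsf C^{il}$. By continuity, the last member of \eqref{euler} is then $\ri\sum_i\mathsf A^iS_{q_i,q'}(\kappa)$, with $\mathsf A^i=\sum_l\bra j,q_l\ket_0\,\mathsf C^{li}$.

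\section{Clustering and the space of extensive observables}\label{sectframe}

In this section and the next, $\hi$ is any Hilbert space and $\lo$ is a dense subspace. We are given commuting unitary representations $\iota_x$ of $\Z$ and $\tau_t$ of $\R$ on $\hi$, and the matrix elements of $\tau_t$ are measurable in $t$. As in \cite{D}, we call this a {\em dynamical system}, and write
\[
	\hlo={\rm span}\{\tau_ta:a\in\lo,\ t\in\R\}.
\]
We keep the definitions \eqref{defs}--\eqref{banach}.

\subsection{Three conditions}\label{ssectcond}

\begin{cond}\label{cA}
For all $a,b\in\lo$ and $t\in\R$, we have $\sum_x|C_{a,b}(x,t)|<\infty$.
\end{cond}

Under this condition the form $\bra\cdot,\cdot\ket_k$ is defined on $\hlo$, because $\bra\iota_x\tau_ta,\tau_sb\ket=C_{a,b}(x,t-s)$. It is continuous and $2\pi$-periodic in $k$, and it is preserved by $\tau_t$. It is positive semi-definite, since
\[
	\|a\|_k^2:=\bra a,a\ket_k
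	=\lim_{N\to\infty}\sum_{|x|<N}\Big(1-\frac{|x|}N\Big)\re^{\ri kx}\bra\iota_xa,a\ket
	=\lim_{N\to\infty}\frac1N\Big\|\sum_{x=1}^N\re^{-\ri kx}\iota_xa\Big\|^2 .
\]
The Cauchy-Schwarz inequality therefore gives a bound independent of time:
\begin{equation}\label{unif}
	|S_{a,b}(k,t)|\leq\|a\|_k\|b\|_k\leq M_{a,b}:=\max_{k'}\|a\|_{k'}\|b\|_{k'}<\infty\qquad(a,b\in\hlo).
\end{equation}

\begin{cond}\label{cB}
The space $\lo$ is dense in $\hlo$ for the seminorm $\|\cdot\|_0$.
\end{cond}

Thus $\hi_0$ is also the completion of $\hlo$. The $\tau_t$ form a group of $\|\cdot\|_0$-isometries of $\hlo$, so they extend to a unitary group on $\hi_0$. Its matrix elements are measurable, being pointwise limits of measurable functions. For the same reason $t\mapsto S_{a,b}(\kappa/t,t)$ is measurable, so \eqref{defS} is defined for $a,b\in\hlo$. By \eqref{banach}, \eqref{unif} and continuity at $k=0$,
\begin{equation}\label{bounded}
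	|S_{a,b}(\kappa)|\leq\|a\|_0\|b\|_0 .
\end{equation}
Hence $S_{a,b}(\kappa)$ extends uniquely to a continuous sesquilinear form on $\hi_0$. All the objects in \eqref{hpf} are now defined.

The last condition is a weak form of a light cone.

\begin{cond}\label{cC}
For all $a,b\in\lo$,
\[
	\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \frac1{t^2}\sum_{|x|>Rt}|x|\,|C_{a,b}(x,t)|=0 .
\]
\end{cond}

\subsection{Relation with the original hypotheses}

The general theorem \cite[Thm 6.7]{D} assumes that the system is {\em $1$-clustering}. This means that every $a\in\hlo$ is assigned a sequence $\sigma_na\in\lo$ converging to $a$ in $\hi$, and that for all $a,b\in\hlo$ there are $c>0$ and $p>1$ with
\begin{equation}\label{oneclus}
	|\bra\iota_x\sigma_na,\sigma_mb\ket|\leq c\,(|x|+1)^{-p}\qquad\forall\ x,n,m.
\end{equation}
For $\kappa\neq0$ it also assumes \cite[Property 1]{D}, which consists of three requirements. The first is almost-everywhere ergodicity. The second is that \eqref{oneclus} holds with $p>2$. The third is that for all $a,b\in\lo$ there are $T>0$ and a measurable function $f$ with
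\begin{equation}\label{lineshape}
	|C_{a,b}(\lfloor vt\rfloor,t)|\leq f(v)\quad\forall\ v\in\R,\ t>T,\qquad\int_\R\dd v\,(|v|+1)f(v)<\infty .
\end{equation}
We need only the third.

\begin{lemma}\label{lemhyp}
A $1$-clustering system satisfies Conditions \ref{cA} and \ref{cB}. The bound \eqref{lineshape} implies Condition \ref{cC}.
\end{lemma}
\begin{proof}
The bound \eqref{oneclus} persists when $n$, $m$ or both tend to infinity. This gives Condition \ref{cA}. It also shows that $r_n=a-\sigma_na$, for $a\in\hlo$, satisfies
\[
	|\bra\iota_xr_n,r_n\ket|\leq\min\big\{\|r_n\|^2,\ 4c\,(|x|+1)^{-p}\big\}.
\]
By dominated convergence $\|r_n\|_0\to0$, which is Condition \ref{cB}.

Now let $t>\max\{T,1\}$. The set of $v$ with $\lfloor vt\rfloor=x$ is an interval of length $1/t$, on which $|x|/t\leq|v|+1$. Hence
\[
	\frac1{t^2}\sum_{|x|>Rt}|x|\,|C_{a,b}(x,t)|\leq\int_{|v|>R-1}\dd v\,(|v|+1)f(v),
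\]
and the right-hand side tends to zero as $R\to\infty$.
\end{proof}

\section{The hydrodynamic projection formula}\label{sectproj}

The following bound replaces almost-everywhere ergodicity.

\begin{lemma}\label{lemparseval}
Under Condition \ref{cA}, for all $a,b\in\lo$ and $t\in\R$,
\begin{equation}\label{parseval}
	\sum_{x\in\Z}|C_{a,b}(x,t)|^2\leq M_{a,b}^2 .
\end{equation}
\end{lemma}
\begin{proof}
By Parseval's identity the sum equals $\frac1{2\pi}\int_{-\pi}^{\pi}\dd k\,|S_{a,b}(k,t)|^2$. Apply \eqref{unif}.
\end{proof}

In view of Lemma \ref{lemhyp}, the next theorem contains \cite[Thms 6.1 and 6.7]{D}.

\begin{theorem}\label{main}
Let a dynamical system satisfy Conditions \ref{cA} and \ref{cB}, and let $\kappa\in\R$. If $\kappa\neq0$, assume Condition \ref{cC} as well. Then
\[
	S_{a,b}(\kappa)=S_{\PP a,\PP b}(\kappa)\qquad(a,b\in\hi_0).
\]
The formula \eqref{drude} for the Drude weights holds under Conditions \ref{cA} and \ref{cB}.
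\end{theorem}
\begin{proof}
Let $a,b\in\lo$. For every $R>0$, the Cauchy-Schwarz inequality and \eqref{parseval} give
\[
	\frac1{t^2}\sum_{|x|\leq Rt}|x|\,|C_{a,b}(x,t)|\leq\frac{R\sqrt{2Rt+1}}{t}\,M_{a,b}\longrightarrow0\qquad(t\to\infty).
\]
With Condition \ref{cC} this proves \eqref{moment}. Since $|\re^{\ri kx}-\re^{\ri k'x}|\leq|k-k'|\,|x|$, it follows that for every $s\in\R$
\begin{equation}\label{key}
	\Big|S_{a,b}\Big(\frac{\kappa}{t-s},t\Big)-S_{a,b}\Big(\frac\kappa t,t\Big)\Big|
	\leq\frac{|\kappa s|}{t(t-s)}\sum_{x\in\Z}|x|\,|C_{a,b}(x,t)|\longrightarrow0\qquad(t\to\infty).
\end{equation}
For $\kappa=0$ the left-hand side vanishes identically, and Condition \ref{cC} is not needed. By shift invariance of the Banach limit and \eqref{key},
\[
	S_{a,\tau_{-s}b}(\kappa)=S_{\tau_sa,b}(\kappa)
	=\balim_{t\to\infty}S_{a,b}\Big(\frac\kappa t,t+s\Big)
	=\balim_{t\to\infty}S_{a,b}\Big(\frac\kappa{t-s},t\Big)
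	=S_{a,b}(\kappa).
\]
By \eqref{bounded}, this invariance in each argument extends to all $a,b\in\hi_0$. So the form vanishes when either argument is a difference $(\tau_s-1)w$, with $s\in\R$ and $w\in\hi_0$. By unitarity, a vector is orthogonal to all such differences exactly when it is fixed by every $\tau_{-s}$. The closed span of the differences is therefore $\cons_0^\perp$. Thus the form vanishes when either argument lies in $\cons_0^\perp$, which is the projection formula.

Finally, the average over $[0,T]$ in \eqref{drude} is bounded by $\|a\|_0\|b\|_0$. It equals $\bra a,b\ket_0$ if $a\in\cons_0$. If $a=(\tau_s-1)w$, its modulus is at most $2|s|\,\|w\|_0\|b\|_0/T$. By linearity and density, it converges to $\bra\PP a,b\ket_0=\bra\PP a,\PP b\ket_0$ for all $a,b\in\hi_0$.
\end{proof}

\section{Proofs for quantum spin chains}\label{sectchains}

We return to the system $\hi,\lo$ of Subsection \ref{ssectspaces}.

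\subsection{Hydrodynamic projections}\label{ssectchainproj}

\begin{proof}[Proof of Theorem \ref{theochain}]
By \eqref{bounded} and Theorem \ref{main}, it suffices to check Conditions \ref{cA}, \ref{cB} and \ref{cC}.

Let $a,b\in\fU$ have operator norm at most $1$, let $x\in\Z$, and put $m=\lfloor|x|/3\rfloor$. Let $a',b'$ be elements of $\fV_m$ nearest to $a,b$. Their operator norms are at most $2$, and $\iota_xa'$ and $b'$ are supported in intervals at distance at least $|x|/3$. Replacing $a$ by $a'$, then $b$ by $b'$, and using Theorem \ref{theoaraki}, we find
\begin{equation}\label{approx}
	|\bra\iota_xa,b\ket|\leq d_m(a)+2d_m(b)+4c\,\re^{-\nu|x|/3}.
\end{equation}
Set $\lambda=\min\{\mu,\nu\}/3$ and $V=\mu v_{\rm LR}/\lambda$. By \eqref{approx} and Theorem \ref{theolr}, for all $a,b\in\lo$ there is $K_{a,b}$ such that
\begin{equation}\label{cone}
	|C_{a,b}(x,t)|\leq K_{a,b}\,\re^{-\lambda(|x|-V|t|)}\qquad(x\in\Z,\ t\in\R).
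\end{equation}
This gives Condition \ref{cA}. It also gives Condition \ref{cC}, because the right-hand side is at most $K_{a,b}\,\re^{-\lambda|x|/2}$ for $|x|>2V|t|$.

For Condition \ref{cB}, fix $t\in\R$ and $a\in\fV$ with $\|a\|_\fU\leq1$. Let $a_n$ be an element of $\fV_n$ nearest to $\tau_ta$, and let $r_n=\tau_ta-a_n$. Then $\|r_n\|_\fU=d_n(\tau_ta)$ is at most $1$ and tends to zero. Moreover $d_m(r_n)\leq d_m(\tau_ta)$ for all $m,n$. Indeed, equality holds for $m\geq n$, while for $m<n$ we have $d_m(r_n)\leq\|r_n\|_\fU\leq d_m(\tau_ta)$. By \eqref{approx} and Theorem \ref{theolr}, $|\bra\iota_xr_n,r_n\ket|$ is therefore bounded by a summable function of $x$ independent of $n$. Dominated convergence gives $\|r_n\|_0\to0$.
\end{proof}

\subsection{Ergodicity}

\begin{proof}[Proof of Theorem \ref{theoergo}]
First let $a,b\in\lo$. By Tonelli's theorem and \eqref{parseval},
\[
	\int_\R\dd v\int_1^\infty\frac{\dd t}{\sqrt t}\,|C_{a,b}(\lfloor vt\rfloor,t)|^2
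	=\int_1^\infty\frac{\dd t}{t^{3/2}}\sum_{x\in\Z}|C_{a,b}(x,t)|^2\leq2M_{a,b}^2 .
\]
So the inner integral on the left, $I(v)$, is finite for almost every $v$. For such $v$,
\[
	\frac1T\int_0^T\dd t\,|C_{a,b}(\lfloor vt\rfloor,t)|^2\leq\frac{\|a\|^2\|b\|^2}T+\frac{I(v)}{\sqrt T}\longrightarrow0\qquad(T\to\infty).
\]
For $a,b\in\hi$, choose $a_n,b_n\in\lo$ converging to $a,b$. Then $C_{a_n,b_n}\to C_{a,b}$ uniformly in $(x,t)$. The average for $a,b$ therefore tends to zero for all $v$ outside a countable union of null sets. The theorem follows on taking the vectors defined by $a^\dag,b\in\fU$.
\end{proof}

\subsection{Conserved currents and linearised Euler equations}

Let $\nabla=1-\iota_{-1}$. As in \cite{D}, we adjoin anti-derivatives to the local observables. We do so in a single step, by setting
\begin{equation}
	\lo^\#=\{a\in\hi:\nabla^na\in\hlo\ \mbox{for some}\ n\geq0\}.
\end{equation}
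Since $\hlo$ is invariant under $\iota_x$ and $\tau_t$, the set $\lo^\#$ is a linear space with the same invariance. By \eqref{cone} and density of $\lo$, we have the weak convergence
\begin{equation}\label{mixing}
	\iota_xa\rightharpoonup0\qquad(|x|\to\infty,\ a\in\hi).
\end{equation}
In particular, $\nabla$ is injective on $\hi$. Part II of the next lemma is the classical criterion for coboundaries in terms of bounded partial sums \cite{Browder}.

\begin{lemma}\label{lemsharp}\leavevmode
\begin{itemize}
\item[I.] The bound \eqref{cone} holds for all $a,b\in\lo^\#$, and $\hi,\lo^\#$ satisfies Conditions \ref{cA}, \ref{cB} and \ref{cC}.
\item[II.] If $b\in\lo^\#$ and $\|b\|_0=0$, then $b=\nabla a$ for some $a\in\lo^\#$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{mixing} and telescoping,
\[
	C_{a,b}(x,t)=\sum_{y\leq x}C_{\nabla a,b}(y,t)=-\sum_{y>x}C_{\nabla a,b}(y,t).
\]
Use the first sum for $x\leq0$ and the second for $x>0$. Then \eqref{cone} for the pair $(\nabla a,b)$ implies \eqref{cone} for $(a,b)$. The same holds in the second argument, as $|C_{a,b}(x,t)|=|C_{b,a}(-x,-t)|$. Since \eqref{cone} holds on $\hlo$ by a shift of $t$, it holds on $\lo^\#$ by induction. Conditions \ref{cA} and \ref{cC} follow as before. Condition \ref{cB} is trivial, because $\lo^\#$ is invariant under $\tau_t$.

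For Part II, let $b_N=\sum_{y=0}^{N-1}\iota_{-y}b$. Then
\[
	\|b_N\|^2=N\|b\|_0^2-\sum_{x\in\Z}\min\{|x|,N\}\,C_{b,b}(x,0)
\]
is bounded in $N$, so a subsequence of $b_N$ converges weakly to some $a\in\hi$. As $\nabla b_N=b-\iota_{-N}b\rightharpoonup b$, we get $\nabla a=b$. Hence $a\in\lo^\#$.
\end{proof}

Shifting the summation variable in \eqref{defs} gives, for $a,b\in\lo^\#$,
\begin{equation}\label{parts}
	\bra\nabla a,b\ket_k=(1-\re^{\ri k})\bra a,b\ket_k,\qquad
	\bra a,\nabla b\ket_k=(1-\re^{-\ri k})\bra a,b\ket_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theoeuler}]
{\em Part I.} Exponential decay was shown in Lemma \ref{lemsharp}.I. Let $\delta$ be the generator of $\tau_t$ on $\hi$. Call $a\in\lo^\#$ {\em regular} if it lies in the domain of $\delta$ and $\delta a\in\lo^\#$. For regular $a$ and any $b\in\lo^\#$, the bound \eqref{cone} for $(\delta a,b)$ allows termwise differentiation:
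\begin{equation}\label{deriv}
	\partial_tS_{a,b}(k,t)=S_{\delta a,b}(k,t),\qquad\partial_tS_{b,a}(k,t)=-S_{b,\delta a}(k,t).
\end{equation}
If $q$ is a regular conserved density, then $S_{q,\delta q}(0,t)$ is constant in $t$. Its derivative at $t=0$ is $\|\delta q\|_0^2$, which must vanish. By Lemma \ref{lemsharp}.II we have $\delta q=-\nabla j$ for some $j\in\lo^\#$, and this is \eqref{cont}.

It remains to show that every $a\in\lo^\#$ is regular. We use induction on the integer $n$ for which $\nabla^na\in\hlo$. The case $n=0$ holds because $\delta\fV\subset\fV$. For $n\geq1$, the vector $\nabla a$ is regular by the induction hypothesis. It is a conserved density, since its image in $\hi_0$ is zero by \eqref{parts}. By the previous paragraph, $\delta\nabla a=\nabla a'$ for some $a'\in\lo^\#$. Hence $\nabla$ annihilates $\tau_ta-a-\int_0^t\dd s\,\tau_sa'$. By injectivity this vector is zero, so $a$ is regular with $\delta a=a'$.

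\medskip\noindent
{\em Part II.} Let $j'$ be the current of $q'$. By \eqref{parts} and \eqref{deriv},
\[
	\partial_tS_{q,q'}(k,t)=(\re^{\ri k}-1)\,S_{j,q'}(k,t),\qquad
	\partial_tS_{j,q'}(k,t)=(1-\re^{-\ri k})\,S_{j,j'}(k,t).
\]
So $|\partial_t^2S_{q,q'}(k,t)|\leq k^2M_{j,j'}$ by \eqref{unif}. For $u,u'\geq0$ and $k=\pm1/t$, Taylor's formula gives
\begin{equation}\label{taylor}
	\big|S_{q,q'}(k,u't)-S_{q,q'}(k,ut)-(u'-u)\,t(\re^{\ri k}-1)\,S_{j,q'}(k,ut)\big|\leq\tfrac12(u'-u)^2M_{j,j'} .
\end{equation}
As $t\to\infty$ we have $t(\re^{\ri k}-1)\to\pm\ri$. Further, for every $a\in\lo^\#$,
\[
	\balim_{t\to\infty}S_{a,q'}(\pm1/t,ut)=S_{a,q'}(\pm u).
\]
For $u>0$ this is the dilation invariance in \eqref{banach}. For $u=0$ both sides equal $\bra a,q'\ket_0$, as $q'$ is conserved. Taking the Banach limit inside the modulus in \eqref{taylor}, we obtain
\[
	\big|S_{q,q'}(\kappa')-S_{q,q'}(\kappa)-\ri(\kappa'-\kappa)\,S_{j,q'}(\kappa)\big|\leq\tfrac12(\kappa'-\kappa)^2M_{j,j'}
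	\qquad(\kappa\kappa'\geq0).
\]
This proves differentiability and the first equality in \eqref{euler} at every $\kappa$, including $\kappa=0$. The second equality is Theorem \ref{main} for the system $\hi,\lo^\#$, since $\PP q'=q'$.
\end{proof}

\section{Discussion}\label{sectdisc}

We close with three comments on the argument and its scope.

\medskip\noindent
{\em 1. Projection and ergodicity have a common source.} The bound \eqref{parseval} uses only stationarity and summable correlations. It limits the total square weight of a correlation function, so that inside the light cone the function is $O(t^{-1/2})$ in root mean square. We deduced both Theorem \ref{theochain} and Theorem \ref{theoergo} from this fact, and neither from the other. Note also that \eqref{key} is an ordinary limit, whereas the corresponding statement \cite[Lem 6.6]{D} concerns a Ces\`aro mean.

\medskip\noindent
{\em 2. In higher dimensions, Bernstein's inequality takes the place of Parseval's identity.} Consider a system on $\Z^D$ that satisfies Condition \ref{cB} and \eqref{cone}, with $|x|$ the maximum norm. The constructions of Subsection \ref{ssectcond} carry over. Dropping the terms $|x|>2Vt$ changes $S_{a,b}(k,t)$ by $o(1)$, uniformly in $k$. What remains is a trigonometric polynomial of degree at most $2Vt$ in each component of $k$, bounded by $M_{a,b}+o(1)$. Bernstein's inequality \cite{Zygmund} states that $\sup|p'|\leq N\sup|p|$ for a trigonometric polynomial $p$ of degree $N$, so the gradient in $k$ is $O(t)$. As the two wavenumbers in \eqref{key} differ by $O(t^{-2})$, the left-hand side of \eqref{key} again tends to zero, and \eqref{hpf} follows as before. Projection on $\Z^D$ was first proved in \cite{AD2}, by means of almost-everywhere ergodicity.

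\medskip\noindent
{\em 3. Some questions are not addressed.} We have proved the projection theorem in its full abstract generality, but the two companion results only for spin chains. Their abstract versions \cite[Thms 4.3 and 7.11]{D} have different hypotheses, and we have not reproved them. Like \cite{D}, we do not show that \eqref{defS} exists as an ordinary or Ces\`aro limit for $\kappa\neq0$.

\appendix

\section{Banach limits}\label{appbanach}

Here is a standard functional satisfying \eqref{banach}. Fix a free ultrafilter $\mathcal U$ on the positive integers. For $f$ bounded and measurable on $[t_0,\infty)$, with $t_0>0$, set
\[
	\balim_{t\to\infty}f(t)=\lim_{N\to\mathcal U}\ \frac1{\log N}\int_{t_0}^N\frac{\dd t}t\,f(t).
\]
This is linear, does not depend on $t_0$, and has the first two properties in \eqref{banach}. Replacing $f(t)$ by $f(ut+s)$ changes the integral by an amount bounded in $N$, which gives the third. An integration by parts shows that this functional agrees with the Ces\`aro limit whenever the latter exists.

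\end{document}
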